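# Independent Set Reconfiguration in $P_6$-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the rules TAR and TJ, Independent Set Reconfiguration is known to be polynomial-time solvable on $P_4$-free graphs and fixed-parameter tractable by modular-width. Bartier, Bousquet, and Mühlenthaler asked whether it remains tractable on $P_5$-free graphs. We show that, under both rules, it is solvable in deterministic polynomial time even on $P_6$-free graphs. This holds although shortest reconfiguration sequences in these graphs can have length $2^{\Omega(\sqrt n)}$. We also deduce that the exponential cost of the algorithm for modular-width has to be paid only for prime quotients that contain an induced $P_6$.

## 1 Introduction

Independent Set Reconfiguration asks whether one independent set of a graph can be turned into another by small changes that preserve independence. Under Token Addition and Removal with threshold $k$, written $\mathsf{TAR}(k)$, a change adds or removes one vertex, and every set must have at least $k$ vertices [9]. Under Token Jumping ($\mathsf{TJ}$), a change exchanges one vertex for another [10]. Under Token Sliding ($\mathsf{TS}$), the exchanged vertices must be adjacent. All three versions are PSPACE-complete, even on graphs of bounded bandwidth [14].

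Positive results are known for few graph classes. Under $\mathsf{TAR}$ and $\mathsf{TJ}$ they include even-hole-free graphs [10], claw-free graphs [5], and cographs, that is, $P_4$-free graphs [4]. Belmonte, Hanaka, Lampis, Ono, and Otachi [2] extended the last result to an $O^*(2^{\mathrm{mw}})$-time algorithm for graphs of modular-width $\mathrm{mw}$.

Bartier, Bousquet, and Mühlenthaler [1] began the classification for $H$-free graphs. For connected $H$, they proved PSPACE-completeness unless $H$ is a path or a (possibly subdivided) claw, and they asked about $H=P_5$. Under $\mathsf{TS}$ the problem is already PSPACE-complete on split graphs [3], which are $P_5$-free, so the question concerns the other two rules. Busolini and Valencia-Pabon [6] recently asked about these rules on graphs with few $P_4$'s, such as $P_4$-tidy graphs, which are $P_6$-free. To our knowledge, no polynomial-time algorithm has been published for $P_t$-free graphs with any $t\ge5$.

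Our main result answers the question of [1] and goes one step further.

**Theorem 1.1.** *Under $\mathsf{TAR}$ and $\mathsf{TJ}$, Independent Set Reconfiguration can be solved in polynomial time on $P_6$-free graphs. A largest independent set reachable under $\mathsf{TAR}(k)$ can also be found in polynomial time.*

Section 3 proves the result for $\mathsf{TAR}$ (Theorem 3.14), and the result for $\mathsf{TJ}$ follows (Corollary 3.15). The degree of the polynomial is large, and we do not optimize it. Section 4 gives a common generalization of Theorem 1.1 and the $\mathsf{TAR}$ and $\mathsf{TJ}$ results of [2]. Section 5 shows that reconfiguration sequences in $P_6$-free graphs may be too long to be listed in polynomial time.

## 2 Preliminaries

The input graph is $G=(V,E)$, and $n=|V|$. We identify a vertex set with the subgraph it induces. Open and closed neighborhoods $N(X)$ and $N[X]$ are taken in the graph under discussion. We write $X+v$ for $X\cup\{v\}$, and $X[M\leftarrow J]$ for $(X\setminus M)\cup J$.

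Two disjoint sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. A vertex $v\notin X$ is *mixed* on $X$ if it is neither complete nor anticomplete to $X$. If $X$ is connected, such a vertex is mixed on some edge of $X$. A *co-component* is a component of the complement graph.

We study the following problem.

- **Input:** A $P_6$-free graph $G$, an integer $k\ge0$, and independent sets $S,T$ of size at least $k$.
- **Question:** Is $T$ reachable from $S$ under $\mathsf{TAR}(k)$?

### 2.1 TAR and TJ rules

We use $\mathsf{TAR}$ with positive integer vertex weights $w$. Let $\alpha(U)$ be the maximum weight of an independent subset of $U$. A *walk* is a sequence of independent sets in which consecutive sets differ in at most one vertex. The *class of $X$ in $U$ at threshold $\theta$* consists of the sets reachable from $X$ by walks through subsets of $U$ of weight at least $\theta$.

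**Proposition 2.1 ([10]).** *Independent sets of size $k$ are mutually reachable under $\mathsf{TJ}$ if and only if they are mutually reachable under $\mathsf{TAR}(k-1)$.*

### 2.2 Modules and $P_6$-free graphs

A *module* is a set on which no vertex is mixed. By Gallai's theorem [7], if a graph with at least two vertices and its complement are both connected, then its maximal proper modules partition its vertices.

We use the following result of Grzesik, Klimošová, Pilipczuk, and Pilipczuk. They state its second part for chordal completions that add no edge incident with $X$. Taking a clique tree gives the form below.

**Theorem 2.2 ([8]).** *A maximum-weight independent set of a $P_6$-free graph $H$ can be found in polynomial time. Moreover, one can compute in polynomial time a family $\mathcal F(H)$ of vertex sets with the following property. For every maximal independent set $X$, there is a tree decomposition of $H$ whose bags belong to $\mathcal F(H)$ and each contain at most one vertex of $X$.*

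## 3 Polynomial-Time Algorithm for $P_6$-Free Graphs under TAR

The algorithm builds a polynomial-size table of improving moves, each of which may stand for a very long walk. Applying these moves greedily will lead every independent set to a canonical member of its class. The construction is in the spirit of Knuth–Bendix completion [11].

New moves are found by applying old moves to polynomially many special sets, called anchors. Sections 3.1–3.3 show that anchors detect every connection that is not confined to a smaller part of the graph. Section 3.4 shows how to cut out such a part, so that a move found there is valid in other surroundings. Section 3.5 gives the algorithm.

Throughout, $G$ is $P_6$-free and $H$ is an induced subgraph of $G$.

### 3.1 Pairs and Regions

For an edge $e\subseteq U$, let $\langle e\rangle_U$ be the smallest module of $U$ containing $e$. It is obtained from $e$ by repeatedly adding a vertex of $U$ that is mixed on the current set. All intermediate sets are connected. A set $B$ is *tight*, with *base* $e$, if $B=\langle e\rangle_B$.

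**Observation 3.1.**

(a) *A connected set with at least two vertices and at most two co-components is tight. In particular, so is a connected bipartite set with an edge.*

(b) *Suppose that $B$ is tight and $z$ is mixed on $B$. If $B'\supseteq B+z$ is connected and $B'\setminus(B+z)$ is anticomplete to $B$, then $B'$ is tight.*

*Proof.* (a) If there are two co-components, any edge between them is a base. If there is one, take an edge between two maximal proper modules. (b) Add $z$ to $B$, and then add the other vertices so that the set stays connected. ∎

For anticomplete edges $e,f$ of $H$, put
$$B_1=\langle e\rangle_{H\setminus N[f]},\qquad B_2=\langle f\rangle_{H\setminus N[e]}.$$
We call $\pi=(B_1,B_2)$ a *pair* of $H$. Its *region* is $R(\pi)=H\setminus N(B_1\cup B_2)$. There are $O(n^4)$ pairs.

**Lemma 3.2.** *The sets $B_1,B_2$ are anticomplete, and hence are components of $R(\pi)$. A vertex mixed on $B_1$ has a neighbor in $f$, and a vertex mixed on $B_2$ has a neighbor in $e$.*

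*Proof.* Let $B_1^i$ and $B_2^j$ be the sets obtained after $i$ and $j$ additions. We show by induction on $i+j$ that they are anticomplete. This is clear if $i=0$ or $j=0$. Otherwise, let $a$ and $b$ be the vertices added last. By induction, $a$ is anticomplete to $B_2^{j-1}$ and $b$ is anticomplete to $B_1^{i-1}$. In particular $a\ne b$.

If $ab$ were an edge, it would form an induced $P_6$ together with an edge of $B_1^{i-1}$ on which $a$ is mixed and an edge of $B_2^{j-1}$ on which $b$ is mixed. This proves the first statement. The second follows from the first and the definition. ∎

An independent set $X$ is *partial* on $B$ if $X\cap N(B)=\emptyset$ and $0<w(X\cap B)<\alpha(B)$. A pair *splits* $X$ if $X$ is partial on both of its members.

**Observation 3.3.** *Let $C_1,C_2$ be anticomplete tight sets, and let $\pi$ be the pair defined by their bases. Then $H\setminus N(C_1\cup C_2)\subseteq R(\pi)$, and $\pi$ splits every independent set that is partial on both $C_1$ and $C_2$.*

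*Proof.* We have $C_i\subseteq B_i$. By Lemma 3.2, a vertex of $N(B_i)$ is complete to $C_i$ or has a neighbor in $C_{3-i}$. Finally, an improvement inside $C_i$ is an improvement inside $B_i$. ∎

### 3.2 Anchors

A *room* of $H$ is either $H$ itself or a graph $H\setminus N[B]$, where $B$ is a member of a pair of $H$. Let $\mathcal A$ be the family of rooms of rooms of $G$. Let $\mathcal H$ consist, for all $A\in\mathcal A$, of the graph $A$, its regions, and the graphs $A\setminus N[e]$ for edges $e$ of $A$.

Let $\mathcal U$ consist of the empty set and the following sets, for all $H\in\mathcal H$:

- **(U1)** $(H\setminus(\Omega\cup N(J)))\cup J$, where $\Omega\in\mathcal F(H)$, $J\subseteq\Omega$, and $|J|\le1$;
- **(U2)** $R\setminus(N(z)\cup N(u))$, where $R$ is a region of $H$ and $z,u\in H$, possibly with $z=u$;
- **(U3)** the members of pairs of $H$, and all singletons.

These families do not depend on weights and can be computed in polynomial time. The next lemma is a deterministic substitute for the isolation lemma [13].

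**Lemma 3.4.** *One can compute in polynomial time an integer $\mu$ and positive integer weights $w$, all polynomially bounded, such that:*

- *$\mu|X|\le w(X)<\mu(|X|+1)$ for all $X\subseteq V$;*
- *every $U\in\mathcal U$ has a unique maximum-weight independent set.*

*Proof.* Keep a maximum-cardinality independent set $J_U$ of each $U\in\mathcal U$. Let $x(v)$ be the number of these sets that contain $v$. Put $\mu=n|\mathcal U|+1$ and $w(v)=\mu+x(v)$.

Suppose that some $U$ has a maximum-weight independent set $J\ne J_U$. We can detect this by optimizing in $U\setminus\{v\}$ for each $v\in J_U$. Then $|J|=|J_U|$ and $x(J)\ge x(J_U)$. Replacing $J_U$ by $J$ increases $\sum_v x(v)^2$ by
$$2\bigl(x(J)-x(J_U)\bigr)+|J\triangle J_U|>0.$$
This sum is at most $n|\mathcal U|^2$, so the replacements stop after polynomially many steps. ∎

We fix these weights for the rest of Section 3. The rule $\mathsf{TAR}(k)$ corresponds to the threshold $\mu k$. For $U\in\mathcal U$, we write $\mathrm{opt}(U)$ for its unique optimum. The sets $\mathrm{opt}(U)$ are the *anchors*.

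**Lemma 3.5.** *Let $X$ be a maximal independent set of $H\in\mathcal H$. Either $X$ is an anchor, or it is partial on two anticomplete tight sets of $H$.*

*Proof.* Call a connected set $Q$ *augmenting* if $X\cap N(Q)=\emptyset$, the set $Q\setminus X$ is independent, and $w(Q\setminus X)>w(Q\cap X)$. By maximality, $Q$ meets $X$. Hence $Q$ is tight and $X$ is partial on it.

Suppose that no two augmenting sets are anticomplete. In the tree decomposition of Theorem 2.2, the bags that meet an augmenting set form a subtree, and these subtrees pairwise intersect. By the Helly property, some bag $\Omega$ meets all augmenting sets.

Let $U$ be the set (U1) given by $\Omega$ and $J=X\cap\Omega$. Then $X\subseteq U$ and $J\subseteq\mathrm{opt}(U)$. If $X\neq\mathrm{opt}(U)$, some component of $X\triangle\mathrm{opt}(U)$ is augmenting and misses $\Omega$, a contradiction. ∎

### 3.3 Finding Anchors along a Walk

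In this subsection we fix $H\in\mathcal H$, an independent set $O\subseteq H$, and a threshold $\theta$. A *state* is an independent set of $H$ that contains $O$ and has weight at least $\theta$. Two states are adjacent if they differ in one vertex.

Let $\Gamma$ be any set of states that includes all states of weight greater than $\theta$. We write $\Gamma[U]$ for the set of its members contained in $U$.

**Lemma 3.6.** *Let $M$ be a module of $U$, let $L$ be a component of $\Gamma[U]$, and let $X\in L$ satisfy $0<w(X\cap M)<\alpha(M)$. Suppose that no heavier state of $L$ agrees with $X$ outside $M$. Then $0<w(Y\cap M)\le w(X\cap M)$ for all $Y\in L$.*

*Proof.* Otherwise, walk in $L$ from $X$ to the first violating state $Y$. Let $J=Y\cap M$ if this set is nonempty, and let $J$ be a maximum-weight independent set of $M$ otherwise. No state of the walk meets $N(M)$, so $Y[M\leftarrow J]\in L$.

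Now retrace the walk, keeping $J$ as the part in $M$. Every earlier state becomes strictly heavier, and so belongs to $\Gamma$. Thus $X[M\leftarrow J]\in L$, a contradiction. ∎

The next lemma describes how a walk can leave a region. The module property in (a) is of a kind commonly used for $P_6$-free graphs [8, 12].

**Lemma 3.7.** *Let $\pi$ be a pair with region $R$, and let $L$ be a component of $\Gamma[R]$ all of whose states are split by $\pi$. Suppose that $z\in H\setminus R$ can be added to some state of $L$, and let $X$ be a heaviest such state. Let $D$ be a component of $R\setminus N(z)$.*

(a) *The set $D$ is a module of $R$ and meets $X$. If $M\subseteq D$ is a module of $R$ with $0<w(X\cap M)<\alpha(M)$, then $0<w(Y\cap M)<\alpha(M)$ for all $Y\in L$.*

(b) *Suppose that $w(X\cap D)<\alpha(D)$. Then there are a pair $\pi'$ with $z\in R(\pi')$ and a maximum-weight independent set $J$ of $D$ with the following property. Let $Y$ be reached from $X$ by a walk in $R$ all of whose sets meet $D$. Then $Y\cup J\subseteq R(\pi')$. If moreover $\pi$ splits $Y$ and $w(Y\cap D)<\alpha(D)$, then $\pi'$ splits $Y$.*

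*Proof.* The vertex $z$ has a neighbor in $B_1\cup B_2$, and $X$ contains a non-neighbor of $z$ in each $B_i$. By Lemma 3.2, $z$ is mixed on both sets. Choose $j$ so that $B_j$ is not the component of $R$ containing $D$.

(a) A vertex $x\in R$ mixed on $D$ would be adjacent to $z$. This gives an induced path $b'bzxdd'$ with $b,b'\in B_j$ and $d,d'\in D$. Hence $D$ is a module of $R$. By its choice, $X$ is a maximal independent set of $R\setminus N(z)$, so it meets $D$. The last statement follows from Lemma 3.6 and the choice of $X$.

(b) Fix any maximum-weight independent set $J$ of $D$. If $D$ has at most two co-components, let $D^\circ=D$. Otherwise, let $D^\circ$ be a union of two co-components that contains $X\cap D$ and $J$. Let $B'$ be the component of $(R\setminus N[D])+z$ containing $z$. It contains $B_j$.

The sets $D^\circ$ and $B'$ are anticomplete, and they are tight by Observation 3.1. Let $\pi'$ be the pair given by Observation 3.3. A walk whose sets all meet $D$ stays in one co-component of $D$ and avoids $N(D)$. Hence $Y\subseteq D^\circ\cup(R\setminus N[D])\subseteq R(\pi')$. Under the additional assumptions, $Y$ is partial on $D^\circ$. It is also partial on $B'$, because it is partial on $B_j$. ∎

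We call $D$ *deficient* if $w(X\cap D)<\alpha(D)$. If no component is deficient, then $X$ is an anchor by (U2).

**Lemma 3.8.** *Let $\Gamma$ be the set of all states, and let $Y\in\Gamma$ be a maximal independent set of $H$. For each pair $\pi$ splitting $Y$, let $L(\pi)$ be the component of $Y$ in $\Gamma[R(\pi)]$, and assume that $Y$ is a heaviest state of $L(\pi)$. Then one of the following holds:*

- *$Y$ is an anchor;*
- *some $L(\pi)$ contains an anchor;*
- *some $L(\pi)$ is a whole component of $\Gamma$.*

*Moreover, each such $\pi$ splits every state of $L(\pi)$.*

*Proof.* The last statement follows from Lemma 3.6 applied to $B_1$ and $B_2$. Suppose that none of the three outcomes holds. By Lemma 3.5 and Observation 3.3, some pair $\pi$ splits $Y$. Choose it with $|L(\pi)|$ maximum.

Some vertex $z\notin R(\pi)$ can be added to a state of $L(\pi)$. Since $L(\pi)$ contains no anchor, Lemma 3.7 applies with a deficient component. The resulting pair $\pi'$ splits $Y$, and $L(\pi')$ contains $L(\pi)$ and $X+z$. This contradicts the choice of $\pi$. ∎

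A *basin* is a component of the set of states of weight greater than $\theta$. We now examine how a state of weight $\theta$ joins basins.

Let $\pi=(B_1,B_2)$ split a state $K$. A *$\pi$-step* is a walk of states in $R(\pi)$ that changes only one component of $R(\pi)$. Let $\Sigma(\pi,K)$ be the set of states reachable from $K$ by $\pi$-steps whose end states are all split by $\pi$. A *release of type $j$* is a state that contains $\mathrm{opt}(B_j)$ and is reached from $\Sigma(\pi,K)$ by one further $\pi$-step. We put $Y^j=Y[B_j\leftarrow\mathrm{opt}(B_j)]$.

**Lemma 3.9.** *All releases lie in a single component $\mathcal P$ of the set of states in $R(\pi)$ of weight greater than $\theta$. If there is a release of type $j$, then $Y^j\in\mathcal P$ for every $Y\in\Sigma(\pi,K)$.*

*Proof.* Suppose that there is a release of type $j$. Then $O\cap B_j\subseteq\mathrm{opt}(B_j)$, so each $Y^j$ is a state. Apply the map $Y\mapsto Y^j$ to a $\pi$-step between members of $\Sigma(\pi,K)$. If the step changes $B_j$, its image is constant. Otherwise, all its weights increase strictly. Thus the sets $Y^j$, which include the releases of type $j$, lie in one component $\mathcal P_j$.

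If both types occur, the same argument puts all sets $(Y^1)^2$ in one component $\mathcal P_{12}$. Applying the map for $B_2$ to a $\pi$-step from $Y$ to $Y^1$ joins $Y^2$ to $(Y^1)^2$ above the threshold. Hence $\mathcal P_2=\mathcal P_{12}$, and symmetrically $\mathcal P_1=\mathcal P_{12}$. ∎

Fix a set of states of weight greater than $\theta$, called *terminals*. We require that, whenever a state $X$ is an anchor, all states $X+u$ are terminals, and so is $X$ itself if $w(X)>\theta$.

**Lemma 3.10.** *Suppose that $H\in\mathcal A$. Let $K\notin\Gamma$ be a state that is not an anchor. Assume that states $K+u_1$ and $K+u_2$ lie in distinct components $\Gamma_1,\Gamma_2$ of $\Gamma$, each containing a terminal. Then some pair $\pi$ splitting $K$ satisfies the following for $i=1,2$:*

$(\dagger_i)$ *Some terminal of $\Gamma_i$ lies in $\Sigma(\pi,K)$ or in the basin of a release.*

*Proof.* The set $e=\{u_1,u_2\}$ is an edge, as otherwise $K+u_1+u_2$ joins $\Gamma_1$ to $\Gamma_2$. Also, $K$ is maximal in $H\setminus N[e]$, as an extra vertex there would let us exchange $u_1$ for $u_2$ above the threshold. By Lemma 3.5 and Observation 3.3, there is an *admissible* pair $\pi$, meaning that $\pi$ splits $K$ and $e\subseteq R(\pi)$.

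For such a pair, let $L_i$ be the component of $K+u_i$ in $\Gamma[R(\pi)]$. Let $P_i\subseteq L_i$ consist of the states reached from $K+u_i$ by walks in $L_i$ through split states only. It is empty if $K+u_i$ is not split. Put $v(L)=(\max_{Y\in L}w(Y),\,|L|)$. Comparing all tuples lexicographically, choose an admissible $\pi$ that maximizes
$$\Phi(\pi)=\bigl(\min\{v(L_1),v(L_2)\},\ |P_1|+|P_2|,\ |L_1|+|L_2|\bigr).$$
Write $R=R(\pi)$, and suppose by symmetry that $(\dagger_1)$ fails. We construct an admissible $\pi'$ with $\Phi(\pi')>\Phi(\pi)$, and denote its sets by $L_i'$ and $P_i'$.

**Case 1: $L_1=P_1$.** Then $L_1$ contains no terminal. It contains no anchor either, since an anchor of weight $\theta$ would have a neighbor in $L_1$, which is a terminal. As $L_1\ne\Gamma_1$, Lemma 3.7 applies to $L_1$, with some $z$ and $X$.

We claim that some deficient component meets $K$. Since $X$ is not an anchor, there is a deficient component $D$. By Lemma 3.7(a), every deficient component meets $K+u_1$. So if the claim fails, then $D$ is the only one, $u_1\in D$, and $K$ is anticomplete to $D$.

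Let $M$ be the co-component of $D$ containing $u_1$. All states of $L_1$ meet $D$, so their parts in $D$ lie in $M$. For nonadjacent $u,u'\in M$, the walk $K+u,\ K+u+u',\ K+u'$ stays above the threshold. Hence $L_1$ contains the union of $K$ with a maximum-weight independent set of $M$. Lemma 3.7(a) now gives $w(X\cap M)=\alpha(M)$. For $u\in X\cap M$ we have $D\setminus N(u)\subseteq M$. Therefore $X$ is the optimum of $R\setminus(N(z)\cup N(u))$, which is an anchor. This contradiction proves the claim.

Take a deficient component $D$ that meets $K$, and obtain $\pi'$ and $J$ from Lemma 3.7(b). The pair $\pi'$ is admissible, and $P_1'\supseteq P_1$. Also $L_1'\supsetneq L_1$, because $X+z\in L_1'$.

If $0<w(Y\cap D)<\alpha(D)$ for all $Y\in L_2$, then $L_2'\supseteq L_2$ and $P_2'\supseteq P_2$, so $\Phi$ increases.

Otherwise, walk in $L_2$ from $K+u_2$ to the first state whose part in $D$ is empty or has weight $\alpha(D)$. If the part is empty, add $J$. Keeping this part in $D$, retrace the walk to $K$ and continue to a heaviest state of $L_1$. The retraced sets lie in $R(\pi')$ and have weight greater than $\theta$. Thus $L_2'$ contains a state heavier than all states of $L_1$. Both $v(L_1')$ and $v(L_2')$ exceed $v(L_1)$, and again $\Phi$ increases.

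**Case 2: $L_1\ne P_1$.** Walk from $K$ through $K+u_1$, and then within $L_1$, to the first state that is not split. For some $j$, its part in $B_j$ is $\mathrm{opt}(B_j)$ or is empty. In the latter case, continue by adding $\mathrm{opt}(B_j)$. We reach a release, so the component $\mathcal P$ of Lemma 3.9 lies in $L_1$. It follows that $L_2=P_2$, since otherwise $\mathcal P$ would also lie in $L_2$.

As $(\dagger_1)$ fails, $\mathcal P$ contains no anchor. Apply Lemma 3.8 to the graph $R\in\mathcal H$, the threshold $\theta+1$, and a heaviest state of $\mathcal P$. We obtain a pair $(C_1,C_2)$ of $R$ that splits every state of $\mathcal P$. Neither $C_i$ lies in $B_j$, because a state of $\mathcal P$ contains $\mathrm{opt}(B_j)$. Hence both are anticomplete to $B_j$.

Let $\pi'$ be the pair of $H$ obtained from $C_1,C_2$ by Observation 3.3. It splits every state in $R$ that agrees outside $B_j$ with a member of $\mathcal P$. By Lemma 3.9, this includes $K$, the states of $P_1$, $L_2$ and $\mathcal P$, and the walk just described.

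Thus $\pi'$ is admissible, $P_1'\supsetneq P_1$, and $L_2'\supseteq P_2'\supseteq L_2$. Moreover, $L_1'\supseteq\mathcal P$ contains $Y^j$ for every $Y\in L_2$, so $v(L_1')>v(L_2)$. The first coordinate of $\Phi$ does not decrease, and the second increases. ∎

### 3.4 Sealed Sets

For $y\notin U$, let $U_y$ be the union of the components of $U$ to which $y$ is complete. We often use the following fact. If $y\notin U'$, $v\in U_y\cap U'$, and the component of $v$ in $U'$ lies in $U$, then $v\in U'_y$.

Let $Y$ be an independent set of $H$, and let $s\ge0$. A set $Z$ is *$s$-sealed for $Y$ in $H$* if it is a component of some *witness* $U$, with $Y\subseteq U\subseteq H$, such that every $y\in H\setminus U$ satisfies at least one of the following:

- $y$ is *blocked*, that is, $w(Y\cap U_y)>s$;
- $y$ has a neighbor in a *guard*, that is, a tight component $B\ne Z$ of $U$ with $w(Y\cap B)>s$.

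An $s$-sealed set is $s'$-sealed for all $0\le s'\le s$.

A room of $H$ is *$s$-safe* if it is $H$, or is $H\setminus N[B]$ with $\alpha(B)>s$. A set that is $s$-sealed in an $s$-safe room is also $s$-sealed in $H$: add $B$ to the witness and a maximum-weight independent set of $B$ to $Y$. This leaves $Y\cap Z$ unchanged, and we use it without further mention.

The next lemma says that a single guard suffices.

**Lemma 3.11.** *Let $Z$ be $s$-sealed for $Y$ in $H$, and let $W\subseteq Z$ be tight with $Y\cap N(W)=\emptyset$. There are an $s$-safe room $H'$ and a set $U'$, with $W\cup(Y\cap H')\subseteq U'\subseteq H'$, such that:*

1. *$Y\setminus H'$ is anticomplete to $H'$;*
2. *$w(Y\cap U'_y)>s$ for all $y\in H'\setminus U'$;*
3. *the component of $U'$ containing $W$ lies in $Z$.*

*Proof.* Choose an inclusion-maximal witness $U$. If all vertices outside $U$ are blocked, take $H'=H$ and $U'=U$. Assume otherwise. An unblocked vertex $y\notin U$ is mixed on every guard in which it has a neighbor.

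Every such $y$ has a neighbor in $Z$. If not, its component in $U+y$ is a guard by Observation 3.1(b). Every other outside vertex either has a neighbor in this guard or keeps its previous condition. So $U+y$ would be a witness.

Next, the sets of guards seen by two unblocked vertices $y_1,y_2$ are comparable under inclusion. Otherwise, each $y_i$ is mixed on an edge of a guard anticomplete to $y_{3-i}$. These two edges and a shortest $y_1$–$y_2$ path with interior in $Z$ form an induced path on at least six vertices. Hence some guard $B$ contains a neighbor of every unblocked vertex.

Let $(B_1,B_2)$ be the pair defined by a base $e$ of $W$ and a base of $B$. Then $W\subseteq B_1$ and $B\subseteq B_2$. Put $H'=H\setminus N[B_2]$ and $U'=U\cap H'$. This room is $s$-safe, and it contains $W$ by Lemma 3.2.

A vertex of $Y\cap N(B_2)$ would lie outside $W$ and thus be anticomplete to $e$. It would then be complete to $B_2$, which meets $Y$. So there is no such vertex, which proves (1). Every $y\in H'\setminus U'$ is blocked in $U$. By (1), the vertices of $Y\cap U_y$ lie in $H'$, which proves (2). Statement (3) is immediate. ∎

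### 3.5 Reachability

We first describe the data kept by the algorithm.

**Containers.** Take any $A\in\mathcal A$, any $R$ that is $A$ or a region of $A$, any anchor contained in $R$, and any $t\in\{0,\dots,w(V)\}$. Extend the anchor to an arbitrary maximal independent set $X_0$ of $R$. Starting from $U^*=X_0$, repeatedly add a vertex $y\in A\setminus U^*$ with $w(X_0\cap U^*_y)\le t$, as long as one exists. The components of all resulting sets $U^*$ are the *containers*.

**Representatives.** A *slot* is a triple $(Z,\tau,X)$, where $Z$ is a container, $X$ is the intersection of $Z$ with an anchor, and $\tau$ is an integer with $0\le\tau\le w(X)$. Each slot has a *representative* in the class of $X$ in $Z$ at threshold $\tau$. Initially it is $X$.

Let $r(v)$ be the number of slots whose representative contains $v$. The *value* of a set $X$ is $(w(X),r(X))$, compared lexicographically. A *rival* of $X$ is an independent set other than $X$ whose value is at least that of $X$. We call $X$ *$s$-improvable in $F$* if its class in $F$ at threshold $w(X)-s$ contains a rival of $X$.

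The following observation uses the argument for disconnected graphs from [2, 4].

**Observation 3.12.** *If $X$ is $s$-improvable in $F$, then $X\cap C$ is $s$-improvable in some component $C$ of $F$.*

*Proof.* Follow a walk to a rival until, for the first time, the part in some component $C$ is a rival of $X\cap C$. Up to then, no other component has gained weight. So the part in $C$ has never lost more than $s$. ∎

**Moves.** A *move* is a tuple $(C,X,X',\tau)$ in which $C$ is connected, $X'$ belongs to the class of $X$ in $C$ at threshold $\tau$, and $X'$ has larger value than $X$. The move is *inside* $F$ if $C\subseteq F$. It *applies* to an independent set $Y$ at threshold $\theta$ if
$$Y\cap N[C]=X\qquad\text{and}\qquad w(Y\setminus X)+\tau\ge\theta .$$
Its result is $Y[C\leftarrow X']$, which is reachable from $Y$ at threshold $\theta$.

The *available* moves are those stored in earlier rounds, together with the *refills* $(C,X,\mathrm{opt}(C),0)$. Here $C$ is a set from (U3) and $X\ne\mathrm{opt}(C)$ is any independent subset of $C$. Whether a refill applies can be tested directly. A *climb in $F$ at threshold $\theta$* applies available moves inside $F$ until none applies.

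**Rounds.** There is one round for each $(s,m)$ with $0\le s\le w(V)$ and $1\le m\le n$, in lexicographic order. Every round does the following for each container $Z$ and each $\tau\in\{0,\dots,w(V)\}$.

1. Let $\mathcal X_0$ consist of the sets $X$ for which $(Z,\tau,X)$ is a slot.
2. For $i=0,1,2$, obtain $\mathcal X_{i+1}$ from $\mathcal X_i$ by adding the following sets for every $X\in\mathcal X_i$:
   - the independent sets $X+u$ with $u\in Z$;
   - for each region $R\supseteq X$ of a graph in $\mathcal A$, the sets on a climb from $X$ in $R\cap Z$ at threshold $\tau$;
   - if $w(X)>\tau$, the sets on a climb from $X$ in $Z$ at threshold $\tau+1$.

   Declare these sets *linked* to $X$, and close this relation to an equivalence relation.
3. Consider each slot $(Z,\tau,X)$, with representative $\rho$, and each set $Y\ne\rho$ linked to $X$. If $Y$ is a rival of $\rho$, make $Y$ the representative, discard all stored moves, and restart from the first round. Otherwise, store the move $(Z,Y,\rho,\tau)$.

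There are polynomially many slots, and hence polynomially many possible values. So climbs and rounds take polynomial time. As in Lemma 3.4, each restart lexicographically increases $\bigl(\sum_\rho w(\rho),\sum_v r(v)^2\bigr)$. The whole procedure therefore takes polynomial time. From now on we consider its final run, in which no restart occurs.

**Lemma 3.13.** *The following holds after round $(s,m)$. Let $Z$ be $s$-sealed in $G$ for an independent set whose intersection with $Z$ is $I$. If $|Z|\le m$ and $I$ is $s$-improvable in $Z$, then an available move inside $Z$ applies to $I$ at threshold $w(I)-s$.*

*Proof.* We use induction on $(s,m)$. Assume that no such move is available at the start of the round. We show that the round stores one.

Since no singleton refill applies, $I$ is maximal in $Z$, and hence $s\ge1$. Also $s\le w(I)$, since otherwise the induction hypothesis for $(w(I),m)$ applies. The induction hypothesis further gives:

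$(*)$ Suppose that $Z'\subseteq Z$ is $s$-sealed in $G$ for a set that agrees with $I$ on $Z'$. If $I\cap N(Z')=\emptyset$ and $I\cap Z'$ is $s$-improvable in $Z'$, then $Z'=Z$.

We first give $Z$ optimal surroundings.

*Claim 1.* There are a graph $A\in\mathcal A$, obtained by taking an $s$-safe room twice, a set $U\subseteq A$ having $Z$ as a component, and a maximum-weight independent set $O$ of $A\setminus N[Z]$, such that $O\subseteq U$ and $w((I\cup O)\cap U_y)>s$ for all $y\in A\setminus U$.

*Proof.* Choose a minimal $W\subseteq Z$ such that $I\cap N(W)=\emptyset$ and $I\cap W$ is $s$-improvable in $W$. It is connected by Observation 3.12, and it is not a singleton because $I$ is maximal. A walk in $W$ that avoids the empty set stays in one co-component. A walk through the empty set can be replaced by one that uses only the vertices of its two ends. So $W$ has at most two co-components, and is tight.

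Apply Lemma 3.11 to obtain a room $H_0$ and a set $U^0$. By $(*)$, the component of $U^0$ containing $W$ is $Z$. Let $Y_0$ be the union of $I$ and a maximum-weight independent set of $U^0\setminus Z$. Every vertex of $H_0\setminus U^0$ is blocked for $Y_0$.

Let $Y_1$ be the union of $I$ and a maximum-weight independent set of $H_0\setminus N[Z]$, chosen so that $\Delta=Y_0\triangle Y_1$ is smallest. Each component $Q$ of $\Delta$ then satisfies $w(Y_1\cap Q)>w(Y_0\cap Q)$. Hence $Q$ contains a vertex $y\notin U^0$, and therefore also contains $Y_0\cap U^0_y$. Thus $Q$ is tight and $w(Y_1\cap Q)>s$.

It follows that $U^1=\Delta\cup(U^0\setminus N[\Delta])$ witnesses that $Z$ is $s$-sealed for $Y_1$ in $H_0$. Indeed, the components of $\Delta$ are guards. A vertex $y\notin U^1$ with no neighbor in $\Delta$ lies outside $U^0$ and satisfies $Y_0\cap U^0_y\subseteq Y_1\cap U^1_y$.

Apply Lemma 3.11 again, now to $Y_1$ in $H_0$, to obtain $A$ and $U$. By $(*)$, $Z$ is a component of $U$. Put $O=(Y_1\cap A)\setminus Z$. This set has maximum weight in $A\setminus N[Z]$, because $Y_1\setminus A$ is anticomplete to $A$. ◇

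Put $\hat I=I\cup O$, $\theta=w(\hat I)-s$, and $\tau=w(I)-s$. We use the terminology of Section 3.3 for $A$, $O$ and $\theta$. The set $\hat I$ is a maximal independent set of $A$. Every state $Y\subseteq O\cup Z$ satisfies
$$w(Y\cap U_y)>\min\{s,\ w(Y)-\theta\}\qquad\text{for all }y\in A\setminus U. \tag{1}$$
Indeed, the left side differs from $w(\hat I\cap U_y)$ by $w(Y)-w(\hat I)$ if $Z\subseteq U_y$, and by $0$ otherwise.

In particular, no vertex outside $Z$ can be added to such a state. The component $\mathcal K$ of $\hat I$ among all states thus consists of the sets $X\cup O$, where $X$ is in the class of $I$ in $Z$ at threshold $\tau$. We identify $X\cup O$ with $X$, and $\theta$ with $\tau$, when speaking of moves and links.

*Claim 2.* Let $Y\in\mathcal K$ satisfy $w(Y)\le w(\hat I)$.

(a) If $w(Y)>\theta$ and no available move inside $Z$ applies to $Y$ at threshold $\theta+1$, then the basin of $Y$ contains no rival of $Y$.

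(b) Suppose that a pair of $A$ with region $R$ splits $Y$, and no available move inside $R\cap Z$ applies to $Y$ at threshold $\theta$. Then no rival of $Y$ is reachable from $Y$ through states in $R$.

*Proof.* Put $\sigma=w(Y)-\theta\le s$. By (1), $Z$ is $\sigma$-sealed for $Y$. Part (a) follows from the induction hypothesis for $(\sigma-1,m)$.

For (b), let the pair be $(B_1,B_2)$. Each $B_i$ meets $N[Z]$, as otherwise $O$ could be improved inside $B_i$. Since $Z$ is connected and $B_1,B_2$ are distinct components of $R$, it follows that $Z\not\subseteq R$.

We also have $w(Y\cap B_i)>\sigma$. If $B_i\subseteq Z$, this holds because the refill of $B_i$ does not apply. Otherwise, $B_i$ contains a vertex $y\in N(Z)$. Then $Y\cap U_y\subseteq B_i$, and (1) gives the inequality.

Let $C$ be a component of $R\cap Z$. By symmetry, assume that $C\not\subseteq B_2$. Then $U'=(U\cap R)\cup B_2$ witnesses that $C$ is $\sigma$-sealed for $Y$. To see this, note that $B_2$ is a guard, and let $y\in A\setminus U'$ have no neighbor in $B_2$. If $y\notin R$, then $y$ is complete to $B_1$ by Lemma 3.2, so $Y\cap B_1\subseteq U'_y$. If $y\in R$, then $y\notin U$ and $Y\cap U_y\subseteq U'_y$. In both cases $y$ is blocked.

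Since $|C|<m$, the induction hypothesis shows that $Y\cap C$ is not $\sigma$-improvable in $C$. Observation 3.12 completes the proof. ◇

*Claim 3.* The set $Z$ is a container. In the computation for $(Z,\tau)$, the state $\hat I$ belongs to $\mathcal X_1$ and is linked to a member of $\mathcal X_0$.

*Proof.* By Claim 2(b), Lemma 3.8 applies to $\hat I$. Its third outcome is impossible, since $\mathcal K$ contains a rival of $\hat I$. If $\hat I$ is an anchor, put $R=A$ and $L=\{\hat I\}$. Otherwise, let $L=L(\pi)$ contain an anchor, and put $R=R(\pi)$.

In the second case, all states of $L$ are split, and none is a rival of $\hat I$. By Claim 2(b), every climb from the anchor in $R\cap Z$ ends at $\hat I$. So in both cases it remains only to show that $Z$ is a container.

Let $X_0\in L$ be the maximal extension of the anchor in $R$ used in the definition of containers. Let $c$ be the minimum of $w(X_0\cap U_y)$ over $y\in A\setminus U$, with $c=w(V)+1$ if $A=U$. By (1), $c\ge1$. Let $U^*$ be the set built from $X_0$ with $t=c-1$. By induction on its construction, $U^*\subseteq U$.

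We show that
$$w(X\setminus U^*_y)<\theta\qquad\text{whenever }y\in Z\setminus U^*,\ X\in L,\ X\subseteq U^*. \tag{2}$$
For such $y$ we have $U^*_y\subseteq Z$ and $w(X_0\cap U^*_y)\ge c$.

Suppose first that $c>s$. If (2) failed, we could remove the part of $X$ in $U^*_y$ and then add $X_0\cap U^*_y$. This gives a state of $L$ of weight greater than $\theta+s=w(\hat I)$, which is impossible.

Suppose next that $c\le s$, and let $y_0$ attain the minimum. Then $Z\subseteq U_{y_0}$ by Claim 1, and
$$w(X_0\cap Z)+w(O\cap U_{y_0})=c\le w(X_0\cap U^*_y)\le w(X_0\cap Z).$$
Hence $O\cap U_{y_0}=\emptyset$ and $X_0\cap Z\subseteq U^*_y$. The first fact and Claim 1 give $w(I)>s$, that is, $w(O)<\theta$. The second fact gives $X\setminus U^*_y=O$, since any further vertex of this set could be added to $X_0$ within $R$. This proves (2).

By (2), a walk in $L$ from $X_0$ to $\hat I$ cannot leave $U^*$. Thus $\hat I\subseteq U^*$, and (2) gives $w(I\cap U^*_y)>s$ for all $y\in Z\setminus U^*$. Consequently, $(U^*\cap Z)\cup(U\setminus Z)$ witnesses that every component of $U^*\cap Z$ is $s$-sealed for $\hat I$.

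Finally, $I$ is $s$-improvable in $U^*\cap Z$. To see this, follow a walk from $I$ to a rival in $Z$. If it is about to add a first vertex $y\notin U^*$, the current set misses $U^*_y$. Adding $I\cap U^*_y$ instead gives a set heavier than $I$. By Observation 3.12 and $(*)$, $Z$ is a component of $U^*$. ◇

*Claim 4.* Some rival of $\hat I$ is linked to $\hat I$.

*Proof.* Call a state *good* if it is linked to $\hat I$, and suppose that no rival of $\hat I$ is good. We first note the following.

$(**)$ If a basin contains a good member of $\mathcal X_2$, then it contains no rival of $\hat I$, and all its members in $\mathcal X_2$ are good.

Indeed, the climb at threshold $\theta+1$ from the good member ends at a good state $Y$. By Claim 2(a), $Y$ is the unique state of largest value in the basin. So the basin contains no rival of $\hat I$. By Claim 2(a) again, every such climb in the basin ends at $Y$.

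Take as terminals the states required in Section 3.3, the members of $\mathcal X_1$ of weight greater than $\theta$, and the states that are rivals of $\hat I$. Every terminal in $\mathcal K$ is a rival of $\hat I$ or belongs to $\mathcal X_1$. By $(**)$, no basin contains both a good terminal and a terminal that is not good. The component $\mathcal K$ contains both kinds.

Start with all states of weight greater than $\theta$, and insert the states of weight $\theta$ one at a time. Let $K$ be the first whose insertion connects terminals of the two kinds, and let $\Gamma$ be the set just before this insertion. Then $K$ has neighbors $K+u_i$ in components $\Gamma_1,\Gamma_2$ of $\Gamma$ that contain terminals. All terminals of $\Gamma_1$ are good, and none of $\Gamma_2$ is.

The state $K$ is not an anchor, since otherwise $K+u_1$ and $K+u_2$ would be linked terminals. Lemma 3.10 gives a pair $\pi$ and terminals $X_1\in\Gamma_1$ and $X_2\in\Gamma_2$. Write $R=R(\pi)$ and $\Sigma=\Sigma(\pi,K)$.

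A move inside $R\cap Z$ is a $\pi$-step, and its result has no less weight in any component of $R$. So a climb in $R\cap Z$ that starts in $\Sigma$ either stays in $\Sigma$ or reaches a release.

*Suppose that there is no release.* Then $X_1,X_2\in\Sigma$. The climb from $X_1$ ends at a good state $Y$. By Claim 2(b), $Y$ is the unique state of largest value in $\Sigma$. Thus $\Sigma$ contains no rival of $\hat I$, and $X_2\in\mathcal X_1$. The climb from $X_2$ also ends at $Y$, so $X_2$ is good, a contradiction.

*Suppose that there is a release,* say of type $j$. Let $\beta$ be the basin containing all releases. By Lemma 3.9, each $Y\in\Sigma$ can reach the heavier state $Y^j\in\beta$ within $R$. By Claim 2(b), every climb from $\Sigma$ in $R\cap Z$ therefore reaches a release, or meets a rival of $\hat I$ while still in $\Sigma$.

Either $X_1\in\beta$, or $X_1\in\Sigma$ and its climb, which is good, reaches $\beta$. In both cases $\beta$ contains a good member of $\mathcal X_2$. By $(**)$, $\beta$ contains no rival of $\hat I$. Neither does $\Sigma$, since for a rival $Y\in\Sigma$ the state $Y^j$ would also be a rival. Hence $X_2\in\mathcal X_1$. Either $X_2\in\beta$, or its climb reaches a member of $\beta\cap\mathcal X_2$. By $(**)$, $X_2$ is good, again a contradiction. ◇

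By Claims 3 and 4, there is a slot $(Z,\tau,X)$ such that both $I$ and a rival of $I$ are linked to $X$. Its representative $\rho$ is not $I$, as that would cause a restart. So the round stores $(Z,I,\rho,\tau)$, which is the required move. ∎

**Theorem 3.14 (TAR).** *Given a $P_6$-free graph $G$, an integer $k$, and independent sets $S,T$ of size at least $k$, one can decide in polynomial time whether $T$ is reachable from $S$ under $\mathsf{TAR}(k)$. One can also find a largest set reachable from $S$.*

*Proof.* Run all rounds. Then climb in $V$ from $S$ and from $T$ at threshold $\mu k$.

Every component of $G$ is $s$-sealed for every $s$ and every independent set, with witness $V$. By Observation 3.12 and Lemma 3.13, each climb ends at a set that has no rival in its class. This is the unique set of largest value in the class. Hence $T$ is reachable from $S$ if and only if the two climbs end at the same set. By Lemma 3.4, the end of a climb has maximum cardinality in its class. ∎

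Proposition 2.1 now gives the remaining part of Theorem 1.1.

**Corollary 3.15 (TJ).** *Reachability under $\mathsf{TJ}$ can be decided in polynomial time on $P_6$-free graphs.*

## 4 FPT Algorithm beyond Modular-Width

Let $p(G)$ be the largest order of a prime quotient in the modular decomposition of $G$ that contains an induced $P_6$. Put $p(G)=0$ if there is none. Then $p(G)\le\mathrm{mw}(G)$, and $p(G)=0$ for $P_6$-free graphs.

In this section $G$ is arbitrary and $\alpha$ refers to cardinality. Following [2, 4], we work with the largest size $\lambda(G,S,k)$ of a set reachable from $S$ under $\mathsf{TAR}(k)$. It equals $\alpha(G)$ for $k\le0$.

**Theorem 4.1.** *Under $\mathsf{TAR}$ and $\mathsf{TJ}$, Independent Set Reconfiguration can be solved in time $O^*(2^{p(G)})$.*

*Proof.* Let $M_1,\dots,M_q$ be the children of the root of the modular decomposition, and let $Q$ be their quotient. For $X\subseteq V$, put $\bar X=\{i: X\cap M_i\ne\emptyset\}$.

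For any weights $1\le c_i\le n$ on $Q$, reachability and the largest reachable weight can be computed in time $O^*(2^{p(G)})$. If $Q$ contains an induced $P_6$, use exhaustive search. Otherwise, replace each vertex $i$ by $c_i$ nonadjacent twins and use Theorem 3.14. The replacement creates no induced $P_6$, since $P_6$ has no twins.

Assume that $\lambda(M_i,S\cap M_i,j)$ is known for all $i$ and $j$. Start with $c_i=|S\cap M_i|$ for $i\in\bar S$, and $c_i=\alpha(M_i)$ otherwise. Let $k+\sigma$ be the largest weight reachable from $\bar S$ in $Q$ at threshold $k$. While some $i\in\bar S$ has $\lambda(M_i,S\cap M_i,c_i-\sigma)>c_i$, raise $c_i$ to this value and recompute $\sigma$. There are at most $n$ raises.

An index $i\in\bar S$ is absent from some reachable set of $Q$ exactly when $c_i\le\sigma$. It follows that $\max\{0,c_i-\sigma\}$ never increases.

We maintain the following invariant. The set $S$ can reach a set $S^*$ that meets the same modules, where each nonempty part $S^*\cap M_i$ has size $c_i$ and is reachable from $S\cap M_i$ in $M_i$ at threshold $c_i-\sigma$. Walks from $\bar S$ lift to walks from $S^*$, using maximum independent sets in the other modules. To raise $c_i$, follow a lifted walk toward weight $k+\sigma$, stopping early if $M_i$ becomes empty. There the part in $M_i$ can be changed to the larger one, and the walk can be retraced.

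After the last raise, call $i$ *fixed* if $i\in\bar S$ and $c_i>\sigma$. All other indices have $c_i=\alpha(M_i)$. By induction along a walk, every set $X$ reachable from $S$ satisfies:

- $\bar X$ is reachable from $\bar S$ in $Q$;
- $|X\cap M_i|\le c_i$ for all $i$;
- for fixed $i$, the set $X\cap M_i$ is reachable from $S\cap M_i$ in $M_i$ at threshold $c_i-\sigma$.

Indeed, during a step in a fixed module $M_i$, the other modules hold at most $k+\sigma-c_i$ vertices. So the step respects the threshold $c_i-\sigma$ in $M_i$, and the size bound follows because no raise is possible.

Thus $\lambda(G,S,k)=k+\sigma$, and all values of $\lambda$ can be computed bottom-up. Moreover, $c_i$ is the largest size of $X\cap M_i$ over the class of $S$ if some member meets $M_i$, and is $\alpha(M_i)$ otherwise. So $c$ depends only on this class.

Run the same procedure for $T$. By the above, the following conditions are necessary for reachability:

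1. both runs give the same weights $c$;
2. $\bar T$ is reachable from $\bar S$ in $Q$ at threshold $k$;
3. for each fixed $i$, the set $T\cap M_i$ is reachable from $S\cap M_i$ in $M_i$ at threshold $c_i-\sigma$.

They are also sufficient. Move $S^*$ and $T^*$ to lifts of the same set of $Q$ of weight $k+\sigma$. Every index $i$ of that set with $c_i>\sigma$ is fixed, since adding it would exceed weight $k+\sigma$. The two lifts can therefore be made equal one module at a time.

Condition 3 needs at most one recursive call per child, which gives the stated running time. The result for $\mathsf{TJ}$ follows from Proposition 2.1. ∎

## 5 Long Reconfiguration Sequences

We finish by encoding the classical Chinese rings puzzle in a $P_6$-free graph. This explains why the algorithm stores only the ends of its moves.

**Proposition 5.1.** *For every $q\ge1$ there is a yes-instance under $\mathsf{TAR}$, on a $P_6$-free graph with $3q(q+1)/2$ vertices, in which every reconfiguration sequence has length at least $2^q-1$.*

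*Proof.* For $1\le i\le q$, take independent sets $A_i^0,A_i^1,H_i$, each of size $i$. Add the following edges:

- make $A_i^0$ complete to $A_i^1$;
- make the *hubs* $H_1,\dots,H_q$ pairwise complete;
- for $i\ge2$, make $H_i$ complete to $A_{i-1}^0$ and to every $A_j^1$ with $j\le i-2$.

An induced $P_6$ would use at most one vertex of each of these sets, and at most two hubs, which would be consecutive. It would thus have the form $a'ahh'bb'$ with $h\in H_i$, $h'\in H_{i'}$ and $i<i'$. Here $aa'$ is an edge between $A_j^0$ and $A_j^1$ for some $j<i$. But then $h'$ is adjacent to $a$ or $a'$. So the graph is $P_6$-free.

Put $k=q(q+1)/2$. The feasible sets that avoid all hubs are the sets $S_x=\bigcup_i A_i^{x_i}$ for $x\in\{0,1\}^q$. Between two consecutive such sets, a walk uses a single hub $H_i$. This forces $x_1=\dots=x_{i-2}=0$ and, if $i\ge2$, $x_{i-1}=1$. No set $A_j^0\cup A_j^1$ with $j>i$ can be emptied, so only $x_i$ can change. Conversely, adding all of $H_i$ allows $x_i$ to change.

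These transitions are exactly the steps of the reflected binary Gray code. They form a path through all $2^q$ vectors, and its two ends give the required instance. ∎
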